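\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Lp}{L^p([-1,0],X)}
\newcommand{\Wp}{W^{1,p}([-1,0],X)}
\newcommand{\col}[2]{\bigl(\begin{smallmatrix}#1\\#2\end{smallmatrix}\bigr)}
\newcommand{\xf}{\col{x}{f}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Delay equations and the generator property]{Delay equations and the generator property: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'atkai and Piazzera showed that a linear delay equation in a Banach space
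$X$ is well-posed exactly when its operator matrix generates a strongly
continuous semigroup on $X\times\Lp$. We give an elementary proof under the
same hypotheses. It needs neither auxiliary shift semigroups nor a
generation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many evolution processes react to their own past (see \cite{wu}). In the
linear autonomous case they lead to the problem
\begin{equation}\tag*{(DE)}
\begin{cases}
u'(t)=Au(t)+\Phi u_t,& t\geq 0,\\
u(0)=x,\quad u_0=f,&
\end{cases}
\end{equation}
where $u$ has values in a Banach space $X$ and
$u_t(\sigma):=u(t+\sigma)$, $-1\leq\sigma\leq 0$, is its history at time $t$.
Taking $\col{u(t)}{u_t}$ as the new unknown, one arrives formally at an
equation without delay,
\begin{equation}\tag*{(ACP)}
\begin{cases}
\cU'(t)=\cA\,\cU(t),& t\geq 0,\\
\cU(0)=\xf,&
\end{cases}
\end{equation}
for an operator matrix $\cA$ on $X\times\Lp$. Early work in this state space
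is due to G.~Webb \cite{webb}. For neutral equations in finite dimensions,
the two problems were compared by J.~Burns, T.~Herdman and H.~Stech
\cite{bhs} and by F.~Kappel and K.~Zhang \cite{kz}. Our subject is the
theorem of A.~B\'atkai and S.~Piazzera \cite[Theorem 2.8]{bp} (see also
\cite[Chapter 3]{bp-book}) that (DE) is well-posed if and only if $\cA$ is a
generator.

Their proof, the simplest we know of in the literature, draws on three
results from semigroup theory. To go from (DE) to (ACP), it extends the
solution to a Sobolev function on $\RR$ and uses the description of the
generator of the translations on $L^p(\RR,X)$. To go back, it compares two
solutions of a transport problem, using the description of the generator of
the nilpotent shift on $\Lp$. Finally, it quotes the characterization of
generators by well-posedness \cite[Theorem II.6.7]{en}, which in turn rests
on the theorem that a dense invariant subspace of the domain is a core. We
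keep the setting of \cite{bp} and its plan of matching solutions first, but
we need none of these results.

In Section 2 a single reversible calculation replaces both shift semigroups.
The second row of (ACP) says that a certain $C^1$ function $F(t,\sigma)$ has
equal partial derivatives. This means that $F$ depends only on $t+\sigma$,
which in turn means that the second component of $\cU$ is a history. The
calculation is the classical method of characteristics, applied to a
primitive of the solution. The integrated history $\int_0^t u_s\,ds$ behind
it is familiar from the theory of mild solutions, see
\cite[Corollary 2.6]{bp} and J.~Nishiguchi \cite{nishiguchi}.

In Section 3 we prove the theorem. The solution operators are extended by
density, as in the proof of \cite[Theorem II.6.7]{en}. Their generator is
then read off from the integrated form of (ACP), a standard device for which
we refer to \cite[Section 3.1]{abhn}. The only fact about semigroups that we
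use is that their orbits are the unique solutions of the Cauchy problem for
the generator. We also prove the points left to the reader in \cite{bp}:
closedness, density, and the transfer of continuous dependence.

\section{The translation property}

As in \cite{bp}, we assume throughout that
\begin{itemize}
\item $X$ is a Banach space and $1\leq p<\infty$,
\item $(A,D(A))$ is a closed linear operator in $X$ with dense domain,
\item $\Phi$ is a bounded linear map from $W:=\Wp$ to $X$.
\end{itemize}
We abbreviate $L^p:=\Lp$. The Banach space $W$ consists of the indefinite
integrals of functions in $L^p$. It carries the norm $\|f\|_p+\|f'\|_p$ and
embeds continuously in $C([-1,0],X)$. On $\cE:=X\times L^p$, normed by
$\|x\|+\|f\|_p$, let
\[
\cA:=\begin{pmatrix}A&\Phi\\0&\frac{d}{d\sigma}\end{pmatrix},\qquad
D(\cA):=\left\{\xf\in D(A)\times W\ :\ f(0)=x\right\}.
\]

All solutions are classical ones. Thus a \emph{solution of} (DE) is a
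continuous function $u:[-1,\infty)\to X$, of class $C^1$ on
$\RR_+=[0,\infty)$, such that $u(t)\in D(A)$, $u_t\in W$ and (DE) holds for
all $t\geq0$. A \emph{solution of} (ACP) is a function
$\cU\in C^1(\RR_+,\cE)$ with values in $D(\cA)$ which satisfies (ACP).

\begin{lemma}\label{closed}
The graph $\Gamma$ of $\cA$ is closed in $\cE\times\cE$, and $D(\cA)$ is
dense in $\cE$.
\end{lemma}

\begin{proof}
Let $\col{x_n}{f_n}\to\xf$ and $\cA\col{x_n}{f_n}\to\col{y}{g}$. Then $(f_n)$
is a Cauchy sequence in $W$, so $f_n\to f$ in $W$, $f'=g$ and $f(0)=x$.
Hence $Ax_n\to y-\Phi f$. As $A$ is closed, $x\in D(A)$ and $Ax+\Phi f=y$.

The closure of $D(\cA)$ contains $\{0\}\times L^p$, because the $C^1$
functions vanishing at $0$ are dense in $L^p$. For $x\in D(A)$ it also
contains $\xf$ with $f\equiv x$. Being a subspace, it contains the dense set
$D(A)\times L^p$.
\end{proof}

The next lemma interprets the second row of (ACP).

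\begin{lemma}\label{history}
For a continuous function $v:\RR_+\to W$, each of the following properties
implies the other.
\begin{enumerate}[\upshape(a)]
\item There is a continuous $u:[-1,\infty)\to X$ with $v(t)=u_t$ for all
$t\geq0$.
\item $v\in C^1(\RR_+,L^p)$ and $\frac{d}{dt}v(t)=\frac{d}{d\sigma}v(t)$ for
all $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\RR_+\times[-1,0]$ put
\[
F(t,\sigma):=\int_0^t v(s)(\sigma)\,ds+\int_0^\sigma v(0)(r)\,dr.
\]
Then $\partial_tF(t,\sigma)=v(t)(\sigma)$, and this is jointly continuous.
Since $\frac{d}{d\sigma}:W\to L^p$ is bounded, (b) is equivalent to its
integrated form
\[
v(t)-v(0)=\frac{d}{d\sigma}\int_0^t v(s)\,ds,\qquad t\geq0.
\]
The left side is continuous in $\sigma$, so the derivative on the right may
be read in the classical sense. Thus (b) says precisely that
$\partial_\sigma F$ exists and
\begin{equation}\label{equal}
\partial_\sigma F=\partial_tF.
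\end{equation}

If (a) holds, then $F(t,\sigma)=\int_0^{t+\sigma}u(r)\,dr$, which gives
\eqref{equal}. If \eqref{equal} holds, then $F$ is of class $C^1$ and is
constant on the segments $t+\sigma=\mathrm{const}$, say
$F(t,\sigma)=h(t+\sigma)$. Differentiation from the right in $t$ gives
$v(t)(\sigma)=u(t+\sigma)$, where $u$ is the right derivative of $h$. This
$u$ is continuous, since it equals $v(0)$ on $[-1,0]$ and $v(\cdot)(0)$ on
$\RR_+$.
\end{proof}

We obtain \cite[Propositions 2.3 and 2.4]{bp} at the same time.

\begin{prop}\label{match}
For each $\xf\in D(\cA)$, the formula $\cU(t)=\col{u(t)}{u_t}$ defines a
bijection from the solutions of \textup{(DE)} onto the solutions of
\textup{(ACP)}.
\end{prop}

\begin{proof}
Let $u$ solve (DE). Then $u$ is an indefinite integral of the locally
$p$-integrable function $g$ given by $f'$ on $[-1,0)$ and by $u'$ on $\RR_+$.
Hence $\frac{d}{d\sigma}u_t=g_t$. As translation is continuous in the
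$p$-norm, $t\mapsto u_t$ is continuous into $W$. Now $\cU$ has values in
$D(\cA)$, the first row of (ACP) is (DE), and the second row holds by
Lemma \ref{history}. Clearly $\cU$ determines $u$.

Let $\col{z}{v}$ solve (ACP). Then $v$ and
$\frac{d}{d\sigma}v=\frac{d}{dt}v$ are continuous into $L^p$, so $v$ is
continuous into $W$. By Lemma \ref{history}, $v(t)=u_t$ for a continuous
function $u$. The definition of $D(\cA)$ gives $z(t)=v(t)(0)=u(t)$, and so
the first row of (ACP) and the initial condition show that $u$ solves (DE).
\end{proof}

\section{The generator property}

We use the notion of well-posedness from \cite[Definition 2.7]{bp}.

\begin{defi}
Equation \textup{(DE)} is \textbf{well-posed} if
\begin{enumerate}[\upshape(a)]
\item it has exactly one solution $u(\xi,\cdot)$ for each initial value
$\xi=\xf\in D(\cA)$, and
\item $u(\xi_n,\cdot)\to u(\xi,\cdot)$ uniformly on compact subsets of
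$\RR_+$ whenever $\xi_n,\xi\in D(\cA)$ and $\xi_n\to\xi$ in $\cE$.
\end{enumerate}
\end{defi}

Recall the following basic fact \cite[Proposition II.6.2]{en}. If $\cA$
generates a strongly continuous semigroup $(\cT(t))_{t\geq0}$ and
$\xi\in D(\cA)$, then $\cT(\cdot)\xi$ is the unique solution of (ACP) with
initial value $\xi$. Indeed, this orbit has the continuous derivative
$\cT(t)\cA\xi=\cA\cT(t)\xi$, and for any solution $\cU$ the function
$s\mapsto\cT(t-s)\cU(s)$ has derivative zero on $[0,t]$.

\begin{theo}[B\'atkai and Piazzera]\label{main}
Under the assumptions of Section 2, these two statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item The delay equation \textup{(DE)} is well-posed.
\item The matrix $\cA$ generates a strongly continuous semigroup on $\cE$.
\end{enumerate}
\end{theo}

\begin{proof}
(ii)$\Rightarrow$(i). Let $\xi\in D(\cA)$. By the fact just recalled and
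Proposition \ref{match}, (DE) has exactly one solution, and for $t\geq0$ its
value $u(\xi,t)$ is the first component of $\cT(t)\xi$. Continuous dependence
follows because $\|\cT(t)\|$ is bounded on compact intervals.

(i)$\Rightarrow$(ii). For $\xi=\xf\in D(\cA)$ and $u=u(\xi,\cdot)$ put
$\cT(t)\xi:=\col{u(t)}{u_t}$. By Proposition \ref{match} this is the unique
solution of (ACP). Uniqueness shows that $\cT(t)$ is linear and that
$\cT(t+s)=\cT(t)\cT(s)$ on $D(\cA)$. Splitting $[t-1,t]$ into its negative
and nonnegative parts, we find for every $\tau>0$ that
\[
\max_{0\leq t\leq\tau}\|\cT(t)\xi\|
\leq\|f\|_p+2\max_{0\leq t\leq\tau}\|u(\xi,t)\|.
\]
By (i), the right side tends to $0$ as $\xi\to0$ in $\cE$. Since $D(\cA)$ is
dense, $\xi\mapsto\cT(\cdot)\xi$ therefore extends uniquely to a bounded
operator from $\cE$ to $C([0,\tau],\cE)$, for every $\tau$. The extended
operators $\cT(t)$ are bounded, have continuous orbits, and inherit
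$\cT(0)=Id$ and the semigroup law. So they form a strongly continuous
semigroup. Let $\cG$ be its generator.

Evaluating (ACP) at $t=0$ shows that $\cA\subseteq\cG$. For $\xi\in D(\cA)$,
(ACP) also says that the continuous curve
$s\mapsto\bigl(\cT(s)\xi,\frac{d}{ds}\cT(s)\xi\bigr)$ lies in the closed
subspace $\Gamma$ of Lemma \ref{closed}. Hence so do its means:
\begin{equation}\label{mean}
\left(\frac1t\int_0^t\cT(s)\xi\,ds,\ \frac{\cT(t)\xi-\xi}{t}\right)\in\Gamma,
\qquad t>0.
\end{equation}
For fixed $t$ this pair depends continuously on $\xi\in\cE$, so
\eqref{mean} holds for all $\xi\in\cE$. Taking $\xi\in D(\cG)$ and letting
$t\to0$, we get $(\xi,\cG\xi)\in\Gamma$. Thus $\cG=\cA$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abhn}
W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems},
Monographs in Mathematics 96, Birkh\"auser, 2001.

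\bibitem{bp}
A.~B\'atkai and S.~Piazzera,
\emph{Semigroups and linear partial differential equations with delay},
J. Math. Anal. Appl. \textbf{264} (2001), 1--20; arXiv:1211.7197.

\bibitem{bp-book}
A.~B\'atkai and S.~Piazzera,
\emph{Semigroups for Delay Equations},
Research Notes in Mathematics 10, A K Peters, 2005.

\bibitem{bhs}
J.~A.~Burns, T.~L.~Herdman and H.~W.~Stech,
\emph{Linear functional differential equations as semigroups on product
spaces}, SIAM J. Math. Anal. \textbf{14} (1983), 98--116.

\bibitem{en}
K.-J.~Engel and R.~Nagel,
\emph{One-Parameter Semigroups for Linear Evolution Equations},
Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{kz}
F.~Kappel and K.~Zhang,
\emph{Equivalence of functional-differential equations of neutral type and
abstract Cauchy problems}, Monatsh. Math. \textbf{101} (1986), 115--133.

\bibitem{nishiguchi}
J.~Nishiguchi,
\emph{Mild solutions, variation of constants formula, and linearized
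stability for delay differential equations}, arXiv:2207.01303.

\bibitem{webb}
G.~F.~Webb,
\emph{Functional differential equations and nonlinear semigroups in
$L^p$-spaces}, J. Differential Equations \textbf{20} (1976), 71--89.

\bibitem{wu}
J.~Wu,
\emph{Theory and Applications of Partial Functional Differential Equations},
Applied Mathematical Sciences 119, Springer, 1996.

\end{thebibliography}

\end{document}
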